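\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bF}{{\bf F}}
\newcommand{\cX}{{\cal X}}
\newcommand{\sH}{{\sf H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\def\qed{\hfill$\blacksquare$}

\begin{document}
\title{Perfectly Secret and Private Keys of Optimal Reliability for General Multiterminal Source Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For four binary source models, Ye and Narayan constructed capacity-approaching keys that are exactly uniform, exactly secret, and recovered with exponentially small error probability. We find the optimal error exponent of such keys on an interval of rates ending at capacity, for any number of terminals and any discrete memoryless source of positive dispersion. For the binary symmetric model it strictly exceeds the sphere-packing exponent. We also determine the largest key length at a fixed error probability to within $O(\log n)$. For two terminals, the sphere-packing exponent is achieved at all rates. Our formula for the optimal exponent can fail at low rates, where the problem is shown to contain that of the Shannon capacity of odd cycles.
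\end{abstract}

\section{Introduction}

Terminals that observe correlated signals can use public discussion to agree on a key that is hidden from a listener \cite{Mau93}, \cite{AC93}. Csisz\'ar and Narayan \cite{CN04} found the largest key rates when each of $d\geq2$ terminals observes $n$ i.i.d.\ copies of one component of a discrete memoryless multiple source (DMMS) $X_1,\ldots,X_d$. Two of their models concern us.

\noindent(i) {\em Secret key} (SK): All the terminals seek a key that is hidden from an eavesdropper who hears their communication.

\noindent(ii) {\em Private key} (PK): Only the terminals in a set $A$ seek the key. The others cooperate, but the key must be hidden from them too.

We treat both at once. Let $A=\{1,\ldots,k\}$, $2\leq k\leq d$, and $Z=(X_{k+1},\ldots,X_d)$, so that $Z$ is constant for a SK. If the source has probability mass function (pmf) $Q$, the capacity is \cite{CN04}, \cite{CZ10}
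\begin{equation}
C(Q)=\min_\pi I_\pi(Q),\qquad I_\pi(Q)=\frac{1}{|\pi|-1}\Big[\sum_{S\in\pi}H_Q(X_S|Z)-H_Q(X_A|Z)\Big],
\label{cap}
\end{equation}
where $\pi$ ranges over the partitions of $A$ into at least two blocks.

Ye and Narayan \cite[Theorems 1--4]{YN10} built keys from Slepian-Wolf (SW) codes for four binary models. Their keys are exactly uniform and exactly independent of the eavesdropper's view, have rates close to capacity, and are in error with probability at most $2^{-n\eta}$ for some $\eta>0$. In their basic model, the error probability is that of a code for a binary symmetric channel (BSC), so $\eta$ cannot exceed the sphere-packing exponent.

Later work has refined this picture. Hayashi, Tyagi and Watanabe \cite{HTW16} found the second-order term of the key length for two terminals, and showed how to trade leakage for error probability. For more terminals, Tyagi and Watanabe gave a one-shot converse \cite{TW15} and a universal protocol with rate within $O(\sqrt{(\log n)/n})$ of capacity \cite{TW17a}. They also found the second-order term of the communication needed for omniscience \cite{TW17b}. Achievable exponents for one-way protocols appear in \cite{CTD15}, and polar constructions for several models in \cite{CBA15}. We know of no earlier determination of the optimal exponent for noisy sources under interactive communication, nor of the key length to within $O(\log n)$ for general sources with $k\geq3$.

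Our main contribution answers both questions, the first at rates near capacity, with secrecy and uniformity exact as in \cite{YN10}. For a SK and a source pmf $P$, the optimal exponent at such a rate $R$ is
\begin{equation}
\inf\{D(Q\|P):\ C(Q)+D(Q\|P)<R\}.
\label{intro}
\end{equation}
A sphere-packing formula would have the constraint $C(Q)<R$ instead. The extra divergence has a simple origin. If the observations have an unlikely joint type $Q$, and {\em the eavesdropper does not learn this}, then her surprise counts toward the key. Our protocol hides the type by mixing hash bits with dummy bits, each terminal deciding privately which to send.

Several ingredients come from earlier work. Omniscience followed by extraction is the method of \cite{CN04}. Lowering the residual entropies of the terminals to a common level, so that they merge into clusters, is the idea of \cite{TW17a}; the underlying submodular structure is that of \cite{Cha15}. Our converse compares the source with a product measure, as in \cite{TW15}. Entropy plus divergence also governs the exponent of uniform random number generation \cite{Hay13}. For two terminals we use the lists of decoys of \cite{LA18}, and let the receiver separate its own candidates as in \cite{Orl90}.

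Section II collects definitions and two lemmas. Section III describes the construction and states the results, which are proved in Section IV. Section V gives a linear-time implementation with a smaller exponent, and Section VI lists what remains open.

\section{Preliminaries}

\subsection{Keys and Their Error Probability}

Let $P$ be the pmf of $(X_A,Z)$ on a finite product alphabet $\cX$, and let $C=C(P)$. Boldface denotes sequences of length $n$, and logarithms are to base 2. The terminals may use independent private randomness and finitely many rounds of public communication, denoted by $\bF$. Each terminal $i\in A$ then outputs $K_i\in\{0,\ldots,M-1\}$.

\head{Definition 1}: $\eps^*(n,M)$ is the infimum of $\Pr\{K_i\neq K\mbox{ for some }i\in A\}$ over all protocols and all random variables (rvs) $K$ that are uniform on $\{0,\ldots,M-1\}$ and independent of $(\bZ,\bF)$. The lower and upper limits of $-\frac1n\log\eps^*(n,\lceil2^{nR}\rceil)$ are denoted by $\underline E(R)$ and $\overline E(R)$, and by $E(R)$ when they coincide.

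\smallskip
Our converses allow any such $K$. By maximal coupling, they therefore also cover keys that are only close to ideal in variational distance (cf.\ \cite{HTW16}). All our constructions have $K=K_1$, so that, as in \cite{YN10},
\begin{equation}
I(K_1\wedge\bZ,\bF)=0,\qquad H(K_1)=\log M.
\label{perfect}
\end{equation}

\subsection{Divergences and Types}

Below, $Q$ ranges over pmfs with support contained in that of $P$. Write $D(Q)=D(Q\|P)$ and $D_S(Q)=D(Q_{X_S|Z}\|P_{X_S|Z}|Q_Z)$, so that $D(Q)=D(Q_Z\|P_Z)+D_A(Q)$. Define
\[
J_\pi(Q)=I_\pi(Q)+D_A(Q),\qquad J(Q)=\min_\pi J_\pi(Q)=C(Q)+D_A(Q),
\]
\[
\imath_\pi(x_A,z)=\frac{1}{|\pi|-1}\log\frac{P(x_A|z)}{\prod_{S\in\pi}P(x_S|z)}.
\]
Under $P$, the rv $\imath_\pi$ has mean $I_\pi(P)$; let $V_\pi$ be its variance. Call $\pi$ {\em optimal} if $I_\pi(P)=C$. The source has {\em positive dispersion} if $V_\pi>0$ for some optimal $\pi$. This holds whenever $P$ is strictly positive and $C>0$, since a constant $\imath_\pi$ would then have to be zero. In particular, it holds in all four models of \cite{YN10}.

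\head{Lemma 1}: $J_\pi$ is convex, and $\E_Q[\imath_\pi]\leq J_\pi(Q)\leq\E_Q[\imath_\pi]+2D(Q)$.

\noindent{\bf Proof}: See Appendix A. \qed

\smallskip
Let $\hat Q$ be the joint type of $(\bX_A,\bZ)$, and let $N=(n+1)^{|\cX|}$, which bounds the number of types. For a fixed $\bz$, let $\sH(\by_S)$ be $n$ times the conditional entropy of $X_S$ given $Z$ under the joint type of $(\by_S,\bz)$, with $\sH(\by_\emptyset)=0$. We use the following standard facts \cite{CK}. If $(\bx_A,\bz)$ has type $Q$, then
\begin{equation}
P^n(\bx_S|\bz)=2^{-\sH(\bx_S)-nD_S(Q)},\qquad \Pr\{\hat Q=Q|\bz\}\geq N^{-1}2^{-nD_A(Q)},
\label{types}
\end{equation}
and $N^{-1}2^{-nD(Q)}\leq\Pr\{\hat Q=Q\}\leq2^{-nD(Q)}$. Also, for $T\subset S$ and fixed $\bx_T$,
\begin{equation}
\sum_{\by_{S\setminus T}}2^{\sH(\bx_T)-\sH(\bx_T,\by_{S\setminus T})}\leq N.
\label{count}
\end{equation}

\subsection{Exact Extraction}

The next lemma takes the place of the regular subsets of \cite{YN10}. Its proof is an instance of systematic sampling \cite{Mad49}.

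\head{Lemma 2}: Suppose that, after communication $\bF_0$ that includes $\bZ$, each terminal $i\in A$ holds a finite-valued rv $W_i$. Let $G$ be an event on which all the $W_i$ agree, and let $t>0$. Then one further message from terminal 1 yields keys satisfying (\ref{perfect}). If, almost surely,
\[
\Pr\{G,\,W_1=w\,|\,\bF_0\}\leq\frac{1}{(1+t)M}\quad\mbox{for all }w,
\]
then their error probability is at most $(1+1/t)\Pr\{G^c\}$.

\noindent{\bf Proof}: See Appendix B. \qed

\section{Main Results}

We first describe the construction. It has a parameter $\lambda\geq0$ and aims at an error probability of about $2^{-\lambda}$. The terminals outside $A$ begin by revealing $\bz$, whose type is denoted by $P_\bz$. Put
\[
\gamma=\log\big(4n(n+1)\big),\qquad b=\log M+\gamma-\lambda+nD(P_\bz\|P_Z),\qquad \tau_s(S)=b+(k+1-|S|)s.
\]

\step{(i) SW data compression with dummy bits}: For each $i\in A$, every possible observation $\by_i$ of terminal $i$ carries a counter $r(\by_i)$. Initially the counter is 0, and $\by_i$ is {\em alive} and not {\em stopped}. These data will be functions of the public transcript, so every terminal can track all of them. For nonempty $S\subseteq A$, the {\em residual entropy} of a tuple $\by_S$ is
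\[
g(\by_S)=\sH(\by_S)-\sum_{i\in S}r(\by_i)
\]
if all its components are alive, and $+\infty$ otherwise.

The protocol runs through stages $s=\lceil\lambda\rceil,\ldots,1,0$. In each stage, terminals $1,\ldots,k$ take one turn each, and a turn has $\lceil n\log|\cX|+|b|\rceil+1$ slots. A slot of terminal $i$ proceeds as follows.
\begin{itemize}
\item Call $\by_i$ {\em active} if it is alive and not stopped, and if $g(\by_S)\geq\tau_s(S)+1$ for every $S\ni i$ and every tuple $\by_S$ with $i$th component $\by_i$.
\item A fresh uniformly random function $\phi:\cX_i^n\to\{0,1\}$ is announced.
\item Terminal $i$ sends the bit $\beta=\phi(\bx_i)$ if its observation $\bx_i$ is active. Otherwise it sends a private fair coin $\beta$.
\item Each active $\by_i$ has its counter increased by 1, and dies if $\phi(\by_i)\neq\beta$.
\end{itemize}
At the end of stage $s$, a tuple $\by_A$ with alive components is {\em certified} if
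\begin{equation}
g(\by_A)\leq g(\by_T)-s+k\quad\mbox{for all nonempty }T\subsetneq A.
\label{cert}
\end{equation}
Every unstopped $\by_i$ that is a component of a certified tuple is now stopped, and is assigned the first such tuple in a fixed order. No terminal announces that it has stopped, and all the stages are run.

\step{(ii) Key construction}: Terminal $i$ takes $W_i$ to be the tuple assigned to $\bx_i$, or a default value if there is none. The keys are then obtained from Lemma 2.

\smallskip
The first theorem bounds the performance of this construction, and of every other, in terms of the single statistic $J(\hat Q)$ and the divergence $D(\hat Q)$.

\head{Theorem 1}: For every DMMS and all $n$ and $M$,
\begin{equation}
\eps^*(n,M)\geq\Big(1-\frac1n\Big)\Pr\big\{nJ(\hat Q)\leq\log M-2\log(nN)\big\}.
\label{conv}
\end{equation}
For every $\lambda\geq0$, the keys constructed above satisfy (\ref{perfect}) and have error probability at most
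\begin{equation}
\Big(1+\frac1n\Big)^2\Pr\{\hat Q\in{\cal B}\}+6^{k+1}N^22^{-\lambda}+\frac{2^kN}{M},
\label{ach}
\end{equation}
where ${\cal B}=\{Q:\ nD(Q)\leq\lambda,\ \ nJ(Q)<\log M+k(\lambda-nD(Q))+\gamma+2k+1\}$.

\smallskip
Our main result is the consequence for error exponents. With $|u|^+=\max\{u,0\}$ and $\inf\emptyset=\infty$, let
\[
E_u(R)=\inf\{D(Q):J(Q)<R\},\qquad E_r(R)=\min_Q\Big[D(Q)+\frac1k|J(Q)-R|^+\Big].
\]

\head{Theorem 2}: For every DMMS and every $R>0$,
\[
\min\{R,E_r(R)\}\leq\underline E(R)\leq\overline E(R)\leq E_u(R).
\]
If the source has positive dispersion and $C>0$, then there is $R_1<C$ such that $E(R)=E_u(R)$ for all $R_1\leq R\leq C$.

\smallskip
In Model 1 of \cite{YN10}, $d=k=2$, $X_1$ is a uniform bit, and $X_2$ is its output through a BSC($p$), $0<p<\frac12$. Let $h$ be the binary entropy and $D(q\|p)$ the binary divergence. The sphere-packing exponent is $E_{sp}(R)=\min\{D(q\|p):1-h(q)\leq R\}$.

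\head{Corollary 1}: In Model 1, let $q_1/(1-q_1)=(p/(1-p))^{3/4}$. For $p\leq q\leq q_1$,
\[
E(R)=D(q\|p)\quad\mbox{at}\quad R=1-h(q)+D(q\|p).
\]
Thus $E(R)=E_{sp}(R-E(R))>E_{sp}(R)$ at all these rates below capacity.

\smallskip
{\it Remark}: For $p=0.1$, this gives $E(R)$ from $R\approx0.388$ up to $C\approx0.531$. At the lower end $E(R)\approx0.0260$, whereas no choice of code in \cite[Theorem 1]{YN10} can exceed $E_{sp}(R)\approx0.0181$.

\smallskip
Next, fix the error probability. Let $(\xi_\pi)$, indexed by the optimal partitions, be a centered Gaussian vector with the covariance of $(\imath_\pi)$. Put $\Psi(u)=\Pr\{\min_\pi\xi_\pi\geq u\}$ and $u_\eps=\sup\{u:\Psi(u)\geq1-\eps\}$.

\head{Theorem 3}: For every DMMS with $C>0$ and every $0<\eps<1$, the largest $M$ with $\eps^*(n,M)\leq\eps$ satisfies
\[
\log M=nC+\sqrt n\,u_\eps+O(\log n).
\]

For two key-seeking terminals, a different construction gives a bound at all rates.

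\head{Theorem 4}: If $k=2$, then for every $R>0$,
\[
\underline E(R)\geq\inf\big\{D(Q):\ C(Q)+\min\{D_{\{1\}}(Q),D_{\{2\}}(Q)\}\leq R\big\}.
\]
In particular, $\underline E(R)\geq E_{sp}(R)$ at every rate in Model 1. Also, if $k=2$ and the dispersion is zero, then $E(R)=E_u(R)=\infty$ for $0<R<C$.

\smallskip
Thus, for $k=2$, the exponent just below capacity is determined for every source. One might hope that $E(R)=E_u(R)$ at all rates. The last theorem disproves this and identifies an obstacle to any general formula. Let $k=d=2$ and $m\geq6$. Let $X_1$ be uniform on $\mathbb Z_m$ and $X_2=X_1+\Delta$, where $\Delta$ is independent of $X_1$, equals each of $\pm1$ with probability $\delta$, and is 0 otherwise. Let $\Theta_m=\sup_\ell\alpha_\ell^{1/\ell}=\lim_\ell\alpha_\ell^{1/\ell}$ be the Shannon capacity of the $m$-cycle, where $\alpha_\ell$ is the independence number of its $\ell$th strong power. It satisfies $\Theta_m\leq m/2$ \cite{Sha56}, and is unknown for every odd $m\geq7$ (cf.\ \cite{BPZ26}).

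\head{Theorem 5}: For this source, as $\delta\downarrow0$,
\[
\sup\{R:\underline E(R)=\infty\}\to\log\Theta_m,\qquad\mbox{whereas}\qquad\sup\{R:E_u(R)=\infty\}\to\log m.
\]

\section{Proofs of Theorems 1--5}

\head{Proof of Theorem 1}: We prove (\ref{conv}) first. Fix $\bz$, a joint type $Q$ compatible with it, and a partition $\pi$ with $J_\pi(Q)=J(Q)$. Let $m=|\pi|$ and choose a terminal $i(S)$ in each block $S$.

Let $\tilde Q$ be the law of the protocol when the source is replaced by $\prod_{S\in\pi}Q^n_{X_S|Z}(\cdot|\bz)$. Given $\bz$, the probability of a transcript and of the outputs is a product of factors, each depending on one terminal's observation. Hence the keys $K_{i(S)}$ are independent given $\bF$ under $\tilde Q$. By (\ref{types}), on sequences of type $Q$ the likelihood ratio of the true source to the replacement is $\rho=2^{n[(m-1)I_\pi(Q)-D_A(Q)]}$. Therefore
\[
\Pr\{\hat Q=Q,\,\bF=f,\,K=K_1=\cdots=K_k=\kappa\,|\,\bz\}\leq\min\Big\{\frac{\Pr\{\bF=f|\bz\}}{M},\ \ \rho\,\tilde Q(f)\prod_{S\in\pi}\tilde Q(K_{i(S)}=\kappa|f)\Big\}.
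\]
Use $\min\{u,v\}\leq u^{1-1/m}v^{1/m}$, and apply H\"older's inequality to the sum over $\kappa$ and then to the sum over $f$. This gives
\[
\Pr\{\hat Q=Q,\mbox{ no error}\,|\,\bz\}\leq M^{-(1-1/m)}\rho^{1/m}=2^{-nD_A(Q)}\big(2^{nJ(Q)}/M\big)^{1-1/m}.
\]
Suppose that $nJ(Q)\leq\log M-2\log(nN)$. As $m\geq2$, (\ref{types}) shows that the probability of no error given $\bz$ and $\hat Q=Q$ is at most $1/n$. This proves (\ref{conv}).

We turn to (\ref{ach}). Fix $\bz$, and let $\omega$ be the transcript of part (i) of the construction, including the functions $\phi$. Let $U$ be the uniform law on transcripts. Put $a(\by_i)=2^{r(\by_i)}$ if $\by_i$ is alive and $a(\by_i)=0$ otherwise, and let $a(\bx)=\prod_ia(\bx_i)$ for $\bx=\bx_A$. With the final values of these quantities,
\begin{equation}
\Pr\{\omega|\bx,\bz\}=U(\omega)\,a(\bx).
\label{lik}
\end{equation}
Call $\bx$ {\em good} if its joint type $Q$ with $\bz$ satisfies $nD(Q)\leq\lambda$ and $Q\notin{\cal B}$. For good $\bx$, let $s^*=s^*(\bx)=\lceil\lambda-nD(Q)\rceil$, which is one of the stages. By the definition of $b$, the quantity $b+s^*-(\log M+\gamma-nD_A(Q))$ lies in $[0,1)$. Hence
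\begin{equation}
b+s^*\geq\log M+\gamma-nD_A(Q),\qquad nC(Q)\geq b+(k+1)s^*+k.
\label{good}
\end{equation}

\step{Step 1 (residual entropies stay high).} If $\bx$ is good, then up to the end of stage $s^*$,
\begin{equation}
g(\bx_S)\geq\tau_{s^*}(S)\geq b+s^*\quad\mbox{for all nonempty }S.
\label{inv}
\end{equation}
Initially, for $i\in S$, we have $\sH(\bx_S)\geq\sH(\bx_i)\geq nC(Q)\geq\tau_{s^*}(S)$, as is seen from the partition $\{\{i\},A\setminus\{i\}\}$ and (\ref{good}). Afterwards, $g(\bx_S)$ decreases only by 1, and only in a slot in which it was at least $\tau_s(S)+1\geq\tau_{s^*}(S)+1$.

\step{Step 2 (false tuples).} Condition on a good $\bx$. For nonempty $T\subsetneq S\subseteq A$, let
\[
Y_{T,S}=\sum_{\by_{S\setminus T}}2^{\sH(\bx_T)-\sH(\bx_T,\by_{S\setminus T})}\prod_{j\in S\setminus T}a(\by_j),
\]
where the sum is over tuples with $\by_j\neq\bx_j$ for every $j\in S\setminus T$. In a slot of terminal $j$, the bit $\phi(\by_j)$ is uniform and independent of $\beta$ and of the past. So, if $\by_j$ is active, $a(\by_j)$ is multiplied by 0 or 2 with equal probability. Thus $Y_{T,S}$ is a nonnegative martingale, with initial value at most $N$ by (\ref{count}).

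By Doob's inequality and a union bound over at most $3^k$ pairs $(T,S)$, all the $Y_{T,S}$ stay below $2^{s^*-k}$ except with probability at most $6^kN2^{-s^*}$. When they do, every $\by_S$ that agrees with $\bx$ exactly on $T$, $\emptyset\neq T\subsetneq S$, satisfies at all times
\begin{equation}
g(\by_S)>g(\bx_T)-s^*+k.
\label{false}
\end{equation}
Let $G_0$ be the set of pairs $(\bx,\omega)$ for which $\bx$ is good, its components stay alive, and (\ref{false}) holds. Note that the true observations stay alive with probability 1. Let $\eta=\Pr\{G_0^c|\bz\}$. Averaging over $\bz$ and using $2^{-nD(Q)}2^{-s^*}\leq2^{-\lambda}$, we get
\begin{equation}
\E\,\eta\leq\Pr\{\hat Q\in{\cal B}\}+N2^{-\lambda}+6^kN^22^{-\lambda}.
\label{eta}
\end{equation}

\step{Step 3 (agreement).} We claim that on $G_0$, all the $\bx_i$ are stopped at the end of one stage $s\geq s^*$, with $W_i=\bx$.

In a stage $s\geq s^*$, (\ref{false}) prevents any tuple $\by_A\neq\bx$ that shares a component with $\bx$ from satisfying (\ref{cert}). So it suffices to show that $\bx$ is certified at the end of stage $s^*$ if it was not certified earlier. Write $\tau=\tau_{s^*}$ and $\sigma(S)=g(\bx_S)-\tau(S)$, which is nonnegative by (\ref{inv}).

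Each slot in which $\bx_i$ is active lowers $g(\bx_i)$ by 1, so $\bx_i$ is inactive in some slot of its turn in stage $s^*$. At that time there are $S_i\ni i$ and $\by_{S_i}$ with $\by_i=\bx_i$ and $g(\by_{S_i})<\tau(S_i)+1$. If $\by_{S_i}$ agreed with $\bx$ only on $T\subsetneq S_i$, then (\ref{false}) and (\ref{inv}) would give $g(\by_{S_i})>\tau(T)-s^*+k\geq\tau(S_i)+k$, a contradiction. Hence $\by_{S_i}=\bx_{S_i}$ and $\sigma(S_i)<1$. This remains true at the end of the stage.

Entropy is submodular, while $\sum_{i\in S}r(\bx_i)+\tau(S)$ is modular up to a constant. So for intersecting sets,
\[
\sigma(S\cup S')\leq\sigma(S)+\sigma(S')-\sigma(S\cap S')\leq\sigma(S)+\sigma(S').
\]
Merging intersecting members of $S_1,\ldots,S_k$ yields a partition $\pi$ of $A$ with $\sum_{S\in\pi}\sigma(S)<k$. If $|\pi|\geq2$, then
\[
k>\sum_{S\in\pi}\sigma(S)-\sigma(A)=(|\pi|-1)\big[nI_\pi(Q)-b-(k+1)s^*\big]\geq k
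\]
by (\ref{good}), which is absurd. Thus $\sigma(A)<k$. For every nonempty $T\subsetneq A$, it follows that
\[
g(\bx)<\tau(A)+k\leq\tau(T)-s^*+k\leq g(\bx_T)-s^*+k,
\]
so $\bx$ is certified, and the claim holds.

A stopped sequence is never active again, so (\ref{inv}) holds at the end of the protocol. By (\ref{types}) and (\ref{good}), on $G_0$,
\begin{equation}
P^n(\bx|\bz)\,a(\bx)=2^{-nD_A(Q)-g(\bx)}\leq2^{-\gamma}/M.
\label{joint}
\end{equation}

\step{Step 4 (the transcript is not too unlikely).} For good $\bx$, let $a^*(\bx)$ be the value of $a(\bx)$ at the end of stage $s^*(\bx)$. For other $\bx$, let $a^*(\bx)=1$. Define
\[
L^*=\sum_\bx P^n(\bx|\bz)a^*(\bx),\qquad L_0=\sum_\bx P^n(\bx|\bz)a(\bx)\,{\bf 1}\{(\bx,\omega)\in G_0\}.
\]
By Step 3, $L_0\leq L^*$. Under $U$, each $a(\bx)$ evolves as a martingale of mean 1, so $\E_UL^*=1$. By (\ref{lik}), $\E_UL_0=1-\eta$.

We bound the variance $v$ of $L^*$ under $U$. Let $\bx,\bx'$ be good and agree exactly on $S$, and freeze $a(\bx)$ and $a(\bx')$ at the ends of their respective stages $s^*$. In a slot of a terminal $i\notin S$, the two are multiplied by independent factors of mean 1. Let $c$ count the slots, before either is frozen, that belong to a terminal $i\in S$ with $\bx_i$ active. In each such slot, their product is multiplied by a factor of mean 2. In all other slots of $S$, at most one of them changes. Hence $a(\bx)a(\bx')2^{-c}$ is a martingale of mean 1.

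If $S=\emptyset$, then $\E_U[a^*(\bx)a^*(\bx')]=1$, as is also the case when $\bx$ or $\bx'$ is not good. If $S\neq\emptyset$, then (\ref{inv}) gives $c\leq\sH(\bx_S)-b-s^*(\bx)$ whenever $a^*(\bx)>0$. So $\E_U[a^*(\bx)a^*(\bx')]\leq2^{\sH(\bx_S)-b-s^*(\bx)}$. Using (\ref{types}), (\ref{good}) and (\ref{count}),
\[
v\leq\sum_{\bx\ {\rm good}}P^n(\bx|\bz)\sum_{S\neq\emptyset}P^n(\bx_S|\bz)\,2^{\sH(\bx_S)-b-s^*(\bx)}\leq\frac{2^{k-\gamma}}{M}\sum_\bx2^{-\sH(\bx)}\leq\frac{2^{k-\gamma}N}{M}.
\]
Let $\Omega=\{\omega:L_0<1/(4n)\}$. By the inequalities of Chebyshev and Markov,
\[
U(\Omega)\leq U\{L^*<1/2\}+U\{L^*-L_0>1/4\}\leq4v+4\eta.
\]
Therefore $\Pr\{G_0,\,\omega\in\Omega\,|\,\bz\}=\E_U[L_0{\bf 1}_\Omega]\leq(v+\eta)/n$.

\step{Step 5 (extraction).} Let $G=G_0\cap\{\omega\notin\Omega\}$. For $\omega\notin\Omega$, we have $\Pr\{\omega|\bz\}\geq U(\omega)/(4n)$. So (\ref{lik}) and (\ref{joint}) give, for every $w$,
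\[
\Pr\{G,\,W_1=w\,|\,\bz,\omega\}\leq\frac{4n2^{-\gamma}}{M}=\frac{1}{(n+1)M}.
\]
Lemma 2 with $t=n$ bounds the error probability by $(1+1/n)^2\,\E\eta+2^{k+1-\gamma}N/M$. With (\ref{eta}), this proves (\ref{ach}). \qed

\head{Proof of Theorem 2}: Let $M=\lceil2^{nR}\rceil$. If $J(Q)<R$, choose types $Q_n\to Q$. By continuity, $Q_n$ belongs to the event in (\ref{conv}) for large $n$. Thus $\overline E(R)\leq D(Q)$, which gives the upper bound.

For the lower bound, let $0<E<E_r(R)$ and $\lambda=nE$. Every $Q$ with $D(Q)\leq E$ satisfies $J(Q)-R\geq k(E-D(Q))+k(E_r(R)-E)$. Hence ${\cal B}$ is empty for large $n$, and (\ref{ach}) gives $\underline E(R)\geq\min\{E,R\}$.

For $R\leq C$ close to $C$, we have $E_r(R)\leq(C-R)/k\leq R$. It therefore remains to show that, for such $R$ and all $\pi$ and $Q$,
\begin{equation}
E_u(R)\leq D(Q)+\frac1k|J_\pi(Q)-R|^+.
\label{goal}
\end{equation}
First let $\pi$ be optimal with $V_\pi>0$. For small $\alpha>0$, the pmf $Q'=(1-\alpha(\imath_\pi-C))P$ has $D(Q')=O(\alpha^2)$. By Lemma 1, $J_\pi(Q')\leq C-\alpha V_\pi+O(\alpha^2)$. Fix $\alpha$ so that $t=C-J_\pi(Q')>0$ and $D(Q')\leq t/(2k)$, and let $C-t/2\leq R\leq C$.

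If $J_\pi(Q)<R$, then (\ref{goal}) is trivial. Otherwise, put
\[
\theta_0=\frac{J_\pi(Q)-R}{J_\pi(Q)-C+t}<1.
\]
By convexity, for $\theta_0<\theta\leq1$ the pmf $(1-\theta)Q+\theta Q'$ has $J_\pi<R$ and divergence at most $D(Q)+\theta t/(2k)$. As $\theta_0\leq2(J_\pi(Q)-R)/t$, we obtain (\ref{goal}). For $Q=P$ we have $\theta_0=(C-R)/t$, whence also
\begin{equation}
E_u(R)\leq(C-R)/(2k).
\label{half}
\end{equation}

If $\pi$ is optimal with $V_\pi=0$, then $J_\pi\geq C$ by Lemma 1, and (\ref{goal}) follows from (\ref{half}). If $\pi$ is not optimal, the right side of (\ref{goal}) is at least $\min_Q[D(Q)+|J_\pi(Q)-C|^+/k]$, which is positive by compactness. Again (\ref{half}) gives (\ref{goal}) for $R$ close to $C$. \qed

\head{Proof of Corollary 1}: Both $J$ and $D$ are convex and invariant under complementing both bits. So it suffices to consider pmfs with uniform marginals and crossover probability $q$. For these, $D=D(q\|p)$ and $J=1-h(q)+D(q\|p)$.

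Let $q/(1-q)=(p/(1-p))^\alpha$ with $\frac34\leq\alpha\leq1$, and let $R$ be the value of $J$ at $q$. With $\ell=\log\frac{1-p}{p}$, the derivatives at $q$ are $D'=(1-\alpha)\ell$ and $J'=-(2\alpha-1)\ell<0$. The latter gives $E_u(R)\leq D(q\|p)$. Also, $q$ minimizes the convex function $D+\rho J$ for $\rho=\frac{1-\alpha}{2\alpha-1}\in[0,\frac12]$. Hence $E_r(R)\geq\min[D+\rho(J-R)]=D(q\|p)$. Since $D(q\|p)\leq R$, Theorem 2 completes the proof. \qed

\head{Proof of Theorem 3}: Let $\Sigma=\min_\pi n\E_{\hat Q}[\imath_\pi]$, a minimum of sums of i.i.d.\ bounded rvs. Take $\lambda$ to be a large multiple of $\log n$. Then $N^22^{-\lambda}=O(1/n)$, and $nD(\hat Q)\leq\lambda$ except with probability $O(1/n)$. By Lemma 1 and Theorem 1, there is a constant $c$ such that, for all $M\geq2^{nC/2}$,
\begin{equation}
\Pr\{\Sigma<\log M-c\log n\}-O(1/n)\leq\eps^*(n,M)\leq\Pr\{\Sigma<\log M+c\log n\}+O(1/n).
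\label{sand}
\end{equation}
For an i.i.d.\ sum in a fixed dimension with nonsingular covariance and finite third moment, the Gaussian approximation has error $O(n^{-1/2})$ uniformly over convex sets \cite{Ben03}. Apply this to the centered vector $(\imath_\pi-C)$ of the optimal partitions, within the range of its covariance matrix. The other partitions contribute an exponentially small probability. Thus, uniformly for bounded $u$,
\[
\Pr\{\Sigma\geq nC+\sqrt n\,u\}=\Psi(u)+O(n^{-1/2}).
\]

The function $\Psi$ is nonincreasing and left-continuous. It is log-concave because Gaussian measures are \cite{Pre73}. Also, $\Psi(u_\eps)\geq1-\eps>\Psi(u)$ for $u>u_\eps$, and $\Psi(u')>1-\eps$ for some $u'<u_\eps$. Concavity of $\log\Psi$ then gives $c'>0$ such that, for small $u>0$,
\[
\Psi(u_\eps-u)\geq(1-\eps)2^{c'u},\qquad\Psi(u_\eps+u)\leq(1-\eps)2^{-c'u}.
\]
Take $u$ of order $(\log n)/\sqrt n$. For large $n$, (\ref{sand}) yields $\eps^*<\eps$ when $M=\lfloor2^{nC+\sqrt n u_\eps-(c+1)\log n}\rfloor$. It yields $\eps^*>\eps$ whenever $\log M\geq nC+\sqrt n\,u_\eps+(c+1)\log n$. \qed

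\head{Proof of Theorem 4}: Let $\bz$ be revealed, and write $P_i=P^n_{X_i|Z}(\cdot|\bz)$. Put $\Lambda=n^2+6$, $M_2=4M$ and $M_1=4\Lambda^2M_2$. Let $\Gamma$ be the set of pairs $(\bx_1,\bx_2)$ of positive probability whose joint type $Q$ with $\bz$ satisfies
\[
n\big[C(Q)+\min_iD_{\{i\}}(Q)\big]\geq\log(NM_1).
\]
For fixed $\bx_2$, at most $2^{nH_Q(X_1|X_2,Z)}$ sequences $\bx_1$ give the type $Q$. By (\ref{types}), $P_1\{\bx_1:(\bx_1,\bx_2)\in\Gamma\}\leq1/M_1$. The same bound holds with the terminals interchanged.

Terminal 1 announces a list ${\bf u}_1,\ldots,{\bf u}_{M_1}$, with $\bx_1$ in a uniformly random position $j_0$ and independent samples of $P_1$ elsewhere. The list is then i.i.d.\ with pmf $P_1$, and the conditional pmf of $\bX_2$ given the list is $\mu=M_1^{-1}\sum_jP^n(\cdot|{\bf u}_j,\bz)$. Let ${\cal J}(\by)=\{j:({\bf u}_j,\by)\in\Gamma\}$. Call the list {\em sparse} if
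\[
|{\cal J}(\by)|\leq\Lambda\ \mbox{ for all }\by,\qquad M_1\,\mu\{\by:(\bx,\by)\in\Gamma\}\leq\Lambda\ \mbox{ for all }\bx.
\]
Each left side is a sum of independent $[0,1]$-valued rvs with total mean at most 1. By the Chernoff bound, the list fails to be sparse with probability at most $2|\cX|^n2^{-\Lambda}$. In that case, $W_1$ and $W_2$ take default values.

Suppose that the list is sparse. Say that $\by$ and $\by'$ {\em conflict} if ${\cal J}(\by)\cap{\cal J}(\by')\neq\emptyset$. The sequences in conflict with a given one have $\mu$-mass at most $\Lambda^2/M_1=1/(4M_2)$. Let $\nu$ be the law of $M_2$ independent samples of $\mu$, conditioned on no two entries being in conflict, and let $\nu_1$ be its one-entry marginal.

Given the other entries, an entry has law $\mu$ conditioned on a set of mass at least $3/4$. Hence $\nu_1\leq\frac43\mu$. Consequently, the other entries include one in conflict with a given $\by$ with probability at most $1/3$, and so $\nu_1\geq\frac23\mu$.

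Terminal 2 picks a uniform position $W_2$, draws $(\by_1,\ldots,\by_{M_2})$ from $\nu$ conditioned on $\by_{W_2}=\bx_2$, and announces this second list. Given both lists, the probability that $W_2=w$ is proportional to $\mu(\by_w)/\nu_1(\by_w)\in[\frac34,\frac32]$. It is therefore at most $2/M_2=1/(2M)$. If $(\bx_1,\bx_2)\in\Gamma$, then $W_2$ is the unique $w$ with $j_0\in{\cal J}(\by_w)$, and terminal 1 takes this as $W_1$. Lemma 2 with $t=1$ gives
\[
\eps^*(n,M)\leq2\Pr\{(\bX_1,\bX_2)\notin\Gamma\}+4|\cX|^n2^{-n^2}.
\]
The asserted exponent follows by summing over types, using continuity and compactness.

In Model 1, let $q=Q\{X_1\neq X_2\}$. Then $C(Q)+D_{\{1\}}(Q)=1-H_Q(X_1|X_2)\geq1-h(q)$, and likewise for $D_{\{2\}}$. Also, $D(Q)\geq D(q\|p)$. This gives $\underline E(R)\geq E_{sp}(R)$.

If the dispersion is zero, then (\ref{iden}) below gives $C(Q)+D_{\{1\}}(Q)=C+D_A(Q)-D_{\{2\}}(Q)\geq C$, and symmetrically. So the infimum is infinite for $R<C$. \qed

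\head{Proof of Theorem 5}: Here $J(Q)=\E_Q[-\log P]-H_Q(X_1|X_2)-H_Q(X_2|X_1)$. Both conditional entropies are at most $H_Q(\Delta)$, so
\[
\min_QJ(Q)\geq\log m-2\log\big(\sqrt{1-2\delta}+2\sqrt\delta\big).
\]
Since also $J(P)\leq\log m$, the second limit follows. For the first, call two sequences {\em close} if their difference lies in $\{0,\pm1\}$ in every coordinate.

\step{Lower bound.} Let $I\subset\mathbb Z_m^{\ell-1}$ be a set of $\alpha_{\ell-1}$ sequences, no two of them close, and let $I'=I\times\{0,3\}$. No two points of $I'$ are close. As $m\geq6$, every sequence is close to at most half of the points of any translate of $I'$.

On a block $(x_1,x_2)$ of length $\ell$, terminal 2 announces a uniformly random shift $c$ with $x_2\in I'+c$. Terminal 1 replies with a set $B\subset I'+c$ of size $|I|$, chosen as follows.
\begin{itemize}
\item If $x_1\in I'+c$, then $x_1=x_2$, and $B$ is chosen uniformly among the sets containing $x_1$.
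\item Otherwise, $B$ is chosen with no point close to $x_1$, so that it contains neither $x_1$ nor $x_2$.
\end{itemize}
Each terminal outputs its observation if this lies in $B$, and an erasure otherwise. The two outputs always agree.

For $\delta=0$, every pair $(c,B)$ has positive probability, and given it the output is uniform on $B$. By continuity, for small $\delta$ every output has conditional probability at most $2/|I|$ given any $(c,B)$. Repeat this on $\lfloor n/\ell\rfloor$ blocks and apply Lemma 2. For every $R<\ell^{-1}\log(\alpha_{\ell-1}/2)$ and large $n$, the error probability is zero. This threshold tends to $\log\Theta_m$ as $\ell\to\infty$.

\step{Upper bound.} Let $\delta<1/6$. Suppose that protocols with $M=\lceil2^{nR}\rceil$ have error probabilities $\eps_n$ decaying faster than every exponential. Let ${\cal T}$ be the event that the noise has at most $3\delta n$ nonzero coordinates; its probability tends to 1. For large $n$, Markov's inequality gives a transcript $f$ with $\Pr\{\mbox{error}|f\}\leq4\eps_n$ and $\Pr\{{\cal T},\mbox{ no error}|f\}\geq1/2$.

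Since $K$ is uniform given $f$, at least $M/4$ values $\kappa$ satisfy $\Pr\{{\cal T},K=K_1=K_2=\kappa|f\}\geq1/(4M)$. By the product structure of transcripts, there are nonnegative functions $u,v$ with
\[
p(\bx,\by,\kappa,\kappa'):=\Pr\{\bX_1=\bx,\bX_2=\by,K_1=\kappa,K_2=\kappa'\,|\,f\}=P^n(\bx,\by)\,u(\bx,\kappa)\,v(\by,\kappa').
\]
For each of the above values $\kappa$, choose $(\bx^\kappa,\by^\kappa)\in{\cal T}$ with $p(\bx^\kappa,\by^\kappa,\kappa,\kappa)\geq p_0:=m^{-2n}/(4M)$. Classify these pairs by the noise $\by^\kappa-\bx^\kappa$ and by the values of $\bx^\kappa$ on its support. There are at most $2^{n\zeta}$ classes, where $\zeta=h(3\delta)+3\delta\log(2m)$.

Suppose that $\kappa\neq\kappa'$ lie in one class and that $\bx^\kappa,\bx^{\kappa'}$ are close. Then $(\bx^\kappa,\by^{\kappa'})$ and $(\bx^{\kappa'},\by^\kappa)$ are close pairs, each of probability at least $(\delta/m)^n$. No pair has probability above $m^{-n}$, so
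\[
p(\bx^\kappa,\by^{\kappa'},\kappa,\kappa')\,p(\bx^{\kappa'},\by^\kappa,\kappa',\kappa)\geq\delta^{2n}p_0^2.
\]
Both factors are probabilities of errors. Hence $4\eps_n\geq\delta^np_0$, which is false for large $n$. Thus each class has at most $\alpha_n\leq\Theta_m^n$ members, and $R\leq\log\Theta_m+\zeta$. Finally, $\zeta\to0$ as $\delta\to0$. \qed

\section{Implementation with Expander Codes}

The constructions above take at least exponential time. If any positive exponent suffices, standard concatenation \cite{For66} removes this cost. In particular, it avoids the search for regular subsets that \cite{YN10} identifies as an obstacle in its Models 2 and 4. We count a draw from a fixed finite pmf as one operation.

We use the following result of \cite{SS96}. For each $\rho<1$, there are $\alpha>0$ and binary linear codes of rate at least $\rho$, for all large lengths in an arithmetic progression, with sparse parity check matrices. For these codes, every error pattern of relative weight at most $\alpha$ can be recovered from its syndrome in linear time.

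\head{Proposition 1}: For every DMMS and every $R<C$, there are keys of rate at least $R$ that satisfy (\ref{perfect}), have exponentially small error probability, and are computed in time $O(n)$.

\noindent{\bf Proof}: Choose $\rho<1$ with $\rho C>R$, and the corresponding $\alpha$. By Theorem 1, there are a fixed block length $\ell$ and a protocol producing $j$ key bits, with $\rho j/\ell>R$ and error probability at most $\alpha/2$. Run it independently on consecutive blocks, discarding a bounded number so as to match a code length.

Terminal 1 obtains a uniform string that is independent of $\bZ$ and of the communication. By Hoeffding's inequality, every other terminal's string is within relative distance $\alpha$ of it, except with exponentially small probability. Terminal 1 now announces the syndrome of its string, and the others decode. The key consists of the bits in a fixed information set. As in \cite[Section V]{YN10}, these bits index the string within its coset, so they are uniform and independent of the syndrome. \qed

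\section{Discussion}

For the general SK and PK models considered in \cite{YN10}, the statistic $C(\hat Q)+D_A(\hat Q)$ determines both the key length at a fixed error probability and, under positive dispersion, the optimal exponent near capacity. Exact secrecy and uniformity cost nothing in either regime.

We have not determined $E(R)$ at all rates. Theorem 5 shows that doing so for all sources would also determine the Shannon capacities of the odd cycles. It does not rule out a wider exact range than ours, and we do not claim that the factor $1/k$ in $E_r$ is best possible. The exponent for $k\geq3$ and zero dispersion also remains open.

Our models exclude helpers from whom the key need not be hidden. With such helpers, the partition formula (\ref{cap}) can fail (cf.\ \cite{PB26}), and the merging argument of Step 3 does not apply. Finally, we do not know whether the optimal exponent can be attained in polynomial time.

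\section*{Appendix A: Proof of Lemma 1}

Substituting $H_Q(X_S|Z)=\E_Q[-\log P(X_S|Z)]-D_S(Q)$ in (\ref{cap}) gives
\begin{equation}
J_\pi(Q)=\E_Q[\imath_\pi]+\frac{1}{|\pi|-1}\sum_{S\in\pi}\big[D_A(Q)-D_S(Q)\big].
\label{iden}
\end{equation}
By the chain rule, each bracket equals $D(Q\|Q_{X_SZ}P_{X_{A\setminus S}|X_SZ})$. It lies between 0 and $D(Q)$, and is convex in $Q$ by the joint convexity of divergence. The lemma follows since $|\pi|/(|\pi|-1)\leq2$.

\section*{Appendix B: Proof of Lemma 2}

Condition on $\bF_0$, and let $\mu$ be the conditional pmf of $W_1$. Partition $[0,1)$ into half-open intervals $I(w)$ of lengths $\mu(w)$. Terminal 1 draws $\zeta$ uniformly from $I(W_1)$, sets $K_1=\lfloor M\zeta\rfloor$, and announces the fractional part $\theta$ of $M\zeta$. Since $\zeta$ is uniform on $[0,1)$, the key $K_1$ is uniform and independent of $(\bF_0,\theta)$.

Terminal $i$ outputs the least $\kappa$ with $(\kappa+\theta)/M\in I(W_i)$, or 0 if there is none. These outputs depend on $\theta$ only through a finite partition of $[0,1)$. So it suffices to announce the cell containing $\theta$, which is a finite message.

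On $G$, all the keys agree if $\mu(W_1)\leq1/M$, because $I(W_1)$ then contains only one of the points $(\kappa+\theta)/M$. If $\mu(w)>1/M$, the hypothesis gives
\[
\Pr\{G^c,\,W_1=w\,|\,\bF_0\}>\frac{t}{(1+t)M}\geq t\Pr\{G,\,W_1=w\,|\,\bF_0\}.
\]
Summing over such $w$ and averaging shows that $\Pr\{G,\ \mu(W_1)>1/M\}\leq\Pr\{G^c\}/t$, which completes the proof.

\end{document}
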